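\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[THE LEAST SUCTION THAT PREVENTS SEPARATION]{THE LEAST SUCTION THAT PREVENTS SEPARATION\\ IN STEADY PRANDTL EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wall suction has been used against boundary-layer separation since 1904. We determine how much of it is needed in the steady Prandtl equations, for an arbitrary adverse pressure gradient and large monotone inflow data. The least total flux is given by an explicit concave-envelope formula, with an error no larger in order than the flux of a Blasius layer, uniformly in the outer flow. Applying suction only where the wall shear is about to vanish is optimal at all stations simultaneously. For strong prescribed suction we obtain an asymptotically sharp separation criterion. In particular, the sharp constant in Prandtl's rule $a=k\sqrt{-U'}$ for diffusers is $k=2\sqrt2$, no finite flux keeps a layer attached up to a rear stagnation point, and under uniform suction $a$ the layer on a circular cylinder separates at distance $e^{-(1/4+o(1))a^2}$ from that point. The proofs treat the loss of total head as a Fisher--KPP front which the wall has to outrun.
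\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A boundary layer that runs into rising pressure tends to leave the wall. Prandtl \cite{Prandtl} showed by experiment that suction can keep it attached. The fluid removed has to be pumped, so the basic question is quantitative: for a given outer flow, how much suction is needed, and where should it be applied?

We study this question for the system
\begin{equation}\label{prandtl}
\begin{cases}
uu_x+vu_y-u_{yy}=UU',\qquad u_x+v_y=0,\qquad 0<x\le L,\ y>0,\\
u(0,y)=u_0(y),\quad u|_{y=0}=0,\quad v|_{y=0}=-a(x),\quad \lim\limits_{y\to\infty}u=U(x).
\end{cases}
\end{equation}
The viscosity $\nu$ has been scaled to one; in dimensional variables $a$ carries a factor $\sqrt\nu$. Unless otherwise stated, we assume throughout that
\begin{gather}
U,a\in C^\infty([0,L]),\qquad U>0,\quad U'\le0,\quad U(0)=1,\quad a\ge0,\label{Ua}\\
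u_0\in C_b^{2,\alpha}([0,\infty)),\qquad u_0(0)=0,\quad u_0'>0\ \text{on }[0,\infty),\quad u_0(\infty)=1,\label{u0}
\end{gather}
for some $\alpha\in(0,1)$. Thus the pressure gradient $-UU'$ is adverse and of arbitrary size and shape.

Let $\tau(x)=u_y(x,0)$ be the wall shear. A solution is called \emph{attached on} $[0,\ell]$ if
\begin{itemize}
\item $u,u_y$ are bounded and continuous on $[0,\ell]\times[0,\infty)$, and $u_x,u_{yy},v,v_y$ are continuous on $(0,\ell]\times[0,\infty)$;
\item $u>0$ for $y>0$, $u\to U$ uniformly as $y\to\infty$, and $\tau>0$ on $[0,\ell]$.
\end{itemize}
Local existence for compatible data is due to Oleinik \cite[Theorem 2.1.1]{OS}. We need a version with a continuation criterion and without a corner compatibility condition, which would restrict $a$. It is proved in Appendix A.

\begin{prop}\label{local}
Either \eqref{prandtl} has a unique solution attached on $[0,L]$, or there is $x_s\in(0,L]$ such that it has a unique solution attached on each $[0,\ell]$ with $\ell<x_s$, and $\liminf_{x\uparrow x_s}\tau(x)=0$.
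\end{prop}

In the second case we say that the layer \emph{separates} at $x_s$. For given $U$ and $u_0$, our object is the least flux
\begin{equation}\label{Qstar}
Q_*(\ell)=\inf\Big\{\int_0^\ell a\,dx:\ 0\le a\in C^\infty([0,\ell]),\ \text{the solution is attached on }[0,\ell]\Big\}.
\end{equation}

\subsection{Related works}
For zero pressure gradient and an impermeable wall, convergence to the Blasius profile was proved by Serrin \cite{Serrin} and quantified by Iyer \cite{Iyer} and Jia-Lei-Yuan \cite{JLY}. The starting point of this work is the paper of Li-Wang \cite{LW}. For $U\equiv1$ and constant $a$, they proved that small perturbations of the suction profile $1-e^{-ay}$ decay downstream at arbitrarily high algebraic rates. In that setting no layer separates, with or without suction. Mazzucato-Wang-Wang-Wang-Wei \cite{MWWWW} justified a boundary-layer expansion for the Navier--Stokes equations under much stronger suction, of order one instead of $\sqrt\nu$, where the layer solves an ordinary differential equation.

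For an adverse pressure gradient and $a=0$, separation and its local structure were studied by Matsui-Shirota \cite{MS}, Dalibard-Masmoudi \cite{DM}, Shen-Wang-Zhang \cite{SWZ} and Duong-Ghoul-Iyer-Maekawa \cite{DGIM}. Qualitative results on controlling the layer by suction and injection can be found in Oleinik-Samokhin \cite[Chapter 2]{OS} and Khusnutdinova \cite{Kh}. We know of no earlier rigorous result that identifies the necessary amount of suction for a general outer flow.

The quantitative theory has been approximate or numerical. Prandtl \cite{Prandtl35} assumed that the layer is held at zero wall shear and derived from the momentum integral the rule
\begin{equation}\label{rule}
a=k\sqrt{-U'},\qquad k\approx2.18.
\end{equation}
Similarity solutions with suction are treated in \cite{Rosenhead,SG,ZY}; for the diverging channel, $\sqrt8$ is the classical threshold for the existence of monotone ones. Optimal suction on a cylinder at moderate Reynolds numbers is computed in \cite{RSH}.

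Several ideas below come from elsewhere. The approximation of the outer part of the layer by the heat equation is due to von K\'arm\'an-Millikan \cite{KM}. The front speed $2\sqrt\mu$ is that of Kolmogorov-Petrovskii-Piskunov \cite{KPP}. The logarithmic delay is Bramson's \cite{Bramson}, and our barriers for it are modelled on \cite{HNRR}. Concave-envelope formulas are known for random energy models and time-inhomogeneous branching processes \cite{BK,FZ,Mallein}. None of these results is used in the proofs, which have to handle a diffusion that degenerates at the wall and to be uniform in $U$.

\subsection{Formulation and main results}
Introduce the velocity potential, the removed flux and the logarithmic pressure rise,
\begin{equation}\label{sQM}
s(x)=\int_0^xU,\qquad Q=\int_0^xa,\qquad M=2\log\frac1U,
\end{equation}
and put $S=s(L)$ and
\[
c=\frac{dQ}{ds}=\frac aU,\qquad \mu=\frac{dM}{ds}=-\frac{2U'}{U^2}\ge0 .
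\]
We use the von Mises variables $\xi=\int_0^yu\,dy'$ and $\psi=\xi+Q$. Then $\psi_y=u$ and $\psi_x=-v$, and the fluid occupies the region $\psi\ge Q(s)$. The unknowns
\[
h=U^2-u^2,\qquad G=e^Mh=1-\frac{u^2}{U^2},\qquad D=\frac uU=\sqrt{1-G}
\]
satisfy
\begin{equation}\label{eqG}
\begin{cases}
h_s=Dh_{\psi\psi},\qquad G_s=DG_{\psi\psi}+\mu G,&\psi>Q(s),\\
h=e^{-M},\quad G=1,\quad \tau=-\frac12U^2G_\psi,&\psi=Q(s).
\end{cases}
\end{equation}

For $x_1<x_2$ let $s_i=s(x_i)$, let $\widehat M$ be the least concave majorant of $M$ on $[s_1,s_2]$, and define
\begin{equation}\label{F}
\cF(x_1,x_2)=2\int_{s_1}^{s_2}\sqrt{\widehat M'(s)}\,ds .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\cF(x_1,x_2)^2\le 8\Big(\int_{x_1}^{x_2}U\Big)\log\frac{U(x_1)}{U(x_2)} .
\end{equation}
Since $\mu=2(1/U)'$, equality holds in \eqref{CS} when $1/U$ is convex, while $\cF=2\sqrt2\int_{x_1}^{x_2}\sqrt{-U'}\,dx$ when $1/U$ is concave.

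The inflow enters only through its tail. We say that $u_0$ \emph{has tail} $J$ if $J$ is a continuous, concave, nondecreasing function on $[0,\infty)$ with $J(0)=0$ and
\begin{equation}\label{tail}
\sup_{y\ge0}\Big|\,y-J\Big(\log\frac1{1-u_0(y)}\Big)\Big|<\infty .
\end{equation}
The suction profile $1-e^{-a_0y}$ has tail $t/a_0$. The Blasius profile at distance $x_0$ from the leading edge has tail $2\sqrt{x_0t}$. For $0\le t\le M(S)$ let $m_t$ be the least concave function on $[0,S]$ with $m_t\ge M$ and $m_t(0)\ge t$, and set
\begin{equation}\label{FJ}
\cF_J(L)=\sup_{0\le t\le M(S)}\Big\{J(t)+2\int_0^S\sqrt{m_t'(s)}\,ds\Big\}.
\end{equation}

The principal theorem identifies the least flux with this quantity.

\begin{thm}\label{Main}
Let $u_0$ have tail $J$. There is a constant $C_0$, depending only on $u_0$ and $J$, such that for every $L>0$ and every $U$ as in \eqref{Ua},
\begin{equation}\label{main}
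\cF_J(L)-35\Big(\int_0^LU\Big)^{1/2}-C_0\ \le\ Q_*(L)\ \le\ \cF_J(L)+C_0 .
\end{equation}
\end{thm}

\begin{remark}
The upper bound comes from a narrow slot at the inflow followed by the law $a=\lambda U-2U'/(\lambda U)$, where $\lambda$ is a smooth positive approximation of $\sqrt{m_t'}$ for an optimal $t$. For the Blasius inflow, Lemma \ref{dual} shows that $\cF_J(L)=\cF(-x_0,L)$, with $U=1$ on $[-x_0,0]$.
\end{remark}

\begin{remark}
The order of the error cannot be improved. For $U=(1+x)^{-m}$ with small $m>0$ there is an attached Falkner--Skan layer with a Gaussian tail and no suction \cite[Chapter XIV]{Hartman}, whereas $\cF_J(L)\ge\cF(0,L)\gtrsim_m\sqrt S$ for large $L$. The constant $35$ has not been optimized, and \eqref{main} determines $Q_*$ to leading order only when $\cF_J\gg1+\sqrt S$, that is, for large decelerations.
\end{remark}

The second theorem has no error term. It proves that the regime assumed by Prandtl is the optimal one. Call an attached layer \emph{$\epsilon$-critical} if $a(x)=0$ wherever $\tau(x)>\epsilon$.

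\begin{thm}\label{Main2}
Fix $U$ and $u_0$. For every $\epsilon>0$ there is a smooth $a_\epsilon\ge0$ whose layer is attached on $[0,L]$ and $\epsilon$-critical. For any such $a_\epsilon$, and any smooth $\tilde a\ge0$ whose layer is attached on $[0,\ell]$ with wall shear greater than $\epsilon$, one has $\int_0^\ell a_\epsilon\le\int_0^\ell\tilde a$. Consequently
\[
\lim_{\epsilon\to0}\int_0^\ell a_\epsilon\,dx=Q_*(\ell)\qquad\text{for every }\ell\in(0,L].
\]
\end{thm}

The third theorem concerns a prescribed distribution $a$. When the inflow is the suction profile
\begin{equation}\label{asp}
u_0(y)=1-e^{-a(0)y},\qquad a(0)>0,
\end{equation}
we continue the flow to $x<0$ by $U=1$, $a=a(0)$, $u=u_0$, and use \eqref{sQM} and \eqref{F} there as well.

\begin{thm}\label{Main3}
\textup{(i)} If the layer is attached on $[0,L]$, then
\begin{equation}\label{nec}
\int_{x_1}^{x_2}a\ \ge\ \cF(x_1,x_2)-35\Big(\int_{x_1}^{x_2}U\Big)^{1/2}
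\end{equation}
for all $0\le x_1<x_2\le L$. Under \eqref{asp} this also holds for $x_1<0$.

\textup{(ii)} For every $\epsilon\in(0,1)$ there is $\delta_\epsilon>0$ with the following property. Assume \eqref{asp}, and assume that $a>0$ and, for some $\delta\in(0,\delta_\epsilon]$,
\begin{equation}\label{strong}
|Ua'-U'a|\le\delta a^3,\qquad \max\frac aU\le e^{1/\delta^2}\min\frac aU\qquad\text{on }[0,L].
\end{equation}
If
\begin{equation}\label{suf}
(1-\epsilon)\int_{x_1}^{x_2}a\ \ge\ \cF(x_1,x_2)\qquad\text{for all }-\infty<x_1<x_2\le L,
\end{equation}
then the layer is attached on $[0,L]$ and $\tau\ge aU/8$.
\end{thm}

Condition \eqref{strong} says that the suction is strong compared with its own rate of change. We give two applications. The first settles the rule \eqref{rule} for diffusers, where $1/U$ is the cross-section.

\begin{thm}\label{Main4}
\textup{(i)} Let $U'<0$, let $1/U$ be concave, and let $u_0=1-e^{-a_0y}$ with $a_0\ge\sqrt{-2U'(0)}$. If $a\ge2\sqrt2\sqrt{-U'}$, then the layer is attached on $[0,L]$.

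\textup{(ii)} Let $U=(1+x)^{-1}$ and $a=k\sqrt{-U'}$ on $[0,\infty)$, with $0\le k<2\sqrt2$. For every $u_0$ the layer separates at a finite point.

\textup{(iii)} Let $U=(1+x)^{-1}$ and $1-u_0(y)\le Ce^{-y^2/C}$ for some $C>0$. Then
\[
Q_*(L)=2\sqrt2\,\log L-\frac3{2\sqrt2}\log\log L+O(1)\qquad\text{as }L\to\infty .
\]
\end{thm}

The second shows that no value of $k$ makes \eqref{rule} valid for all outer flows.

\begin{thm}\label{Main5}
Let $U$ be as in \eqref{Ua}, except that $U>0$ on $[0,L)$ and $U(L)=0$.

\textup{(i)} For every $u_0$, one has $Q_*(x)^2\ge(8-o(1))\,S\log(1/U(x))$ as $x\uparrow L$. Hence every suction distribution of finite total flux leads to separation at some $x_s<L$.

\textup{(ii)} Let $U'(L)<0$, let $a$ be constant, and assume \eqref{asp}. Then
\begin{equation}\label{kappa}
\lim_{a\to\infty}\frac1{a^2}\log\frac1{L-x_s(a)}=\kappa:=\inf_{-\infty<x<L}\frac{(L-x)^2}{8\int_x^LU}\in(0,\infty).
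\end{equation}
If $U$ is concave, then $\kappa=1/(4|U'(L)|)$.
\end{thm}

\begin{remark}
For the rear half of a circular cylinder, $U=\cos x$, and for Howarth's flow $U=1-x$, this gives $L-x_s=e^{-(1/4+o(1))a^2}$.
\end{remark}

\subsection{Main idea}
1. In \eqref{eqG} the suction does not appear in the equation. It only moves the wall, with speed $c$. The adverse pressure gradient is a growth rate $\mu$ for $G$, and the diffusion coefficient is close to $1$ where $G$ is small. So $G$ spreads like a Fisher--KPP front. An attached layer has $G<1$ off the wall, so the wall has to keep up with this front.

\smallskip
2. Since $0\le D\le1$, convex supersolutions of the equation with $D=1$ remain supersolutions, however $D$ degenerates. The function $e^{-\lambda(s)\xi}$ is one if $c\ge\lambda+\mu/\lambda$ and $\lambda$ is nonincreasing. Without the last constraint the best choice would be $\lambda=\sqrt\mu$, which is the local rule \eqref{rule} with $k=2\sqrt2$. Minimizing $\int(\lambda+\mu/\lambda)$ under the constraint produces the concave envelope.

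\smallskip
3. The lower bound must hold for every suction law, so we use subsolutions that stay below $G=1$ and do not see the wall. They are explicit travelling waves of speeds $2n$, $n\in\mathbb N$, which solve the nonlinear differential inequality at a fixed amplitude. The wave of speed $2n$ fits under that of speed $2(n+1)$ after a shift of $2\pi n^{-3/2}$. These shifts are summable, and this makes the error in \eqref{main} independent of $U$.

\subsection{Notations}
Functions of $x$ are also regarded as functions of $s$. Primes on $U$ and $a$ are $x$-derivatives, and primes on functions introduced in the variable $s$ are $s$-derivatives. We write $G_0(\psi)=G(0,\psi)$. The letter $C$ denotes positive constants that may change from line to line, and $A\lesssim B$ means $A\le CB$.

\section{The Least Suction}

\subsection{Useful estimates}
We use the maximum principle in the following form. Let $Z$ be continuous on a part $\{s_1\le s\le s_2,\ \psi_-(s)\le\psi\le\psi_+(s)\}$ of the fluid region, with $Z\le0$ on the parabolic boundary. If $\psi_+=\infty$, let $\limsup_{\psi\to\infty}Z\le0$ uniformly. If, for some constant $K$,
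\[
Z_s-DZ_{\psi\psi}\le KZ\qquad\text{at the points where }Z>0,
\]
then $Z\le0$. This follows by looking at a positive maximum of $e^{-(K+1)s}Z$. Hence a left derivative in $s$ suffices, and so does a one-sided second derivative in $\psi$ when $Z$ is $C^1$ in $\psi$. Here $D$ is always the coefficient of the actual solution. Taking $Z=-h$, we see that every attached layer satisfies
\begin{equation}\label{D}
0\le G\le1,\qquad 0\le 1-D\le1-D^2=G .
\end{equation}

An \emph{admissible exponential} is a function $E=\exp(-\lambda(s)(\psi-P(s)))$, where $\lambda$ and $P$ are continuous and piecewise smooth, and
\[
\lambda>0,\qquad\lambda'\le0,\qquad P'\ge\lambda+\mu/\lambda .
\]

\begin{lem}\label{exp}
Let the layer be attached for $s_1\le s\le s_2$, and let $E$ be a finite sum of admissible exponentials. If $G\le E$ at $s=s_1$ and $E\ge1$ on the wall, then $G\le E$ for $s_1\le s\le s_2$.
\end{lem}

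\begin{proof}
Where $G>E$, each summand $E_j$ is less than $1$, so that $\psi>P_j$. At such points
\[
(\partial_s-D\partial_\psi^2-\mu)E_j=\big(-\lambda_j'(\psi-P_j)+\lambda_jP_j'-D\lambda_j^2-\mu\big)E_j\ge0 .
\]
The maximum principle applies to $G-E$.
\end{proof}

\begin{lem}\label{slot}
Let $c_1\ge0$ be smooth on $[0,S]$, and let $B(s,z)>0$ be smooth on $[0,S]\times[0,\infty)$, with
\begin{equation}\label{B}
B(s,0)=1,\qquad B_z<0,\qquad B_{zz}\ge0,\qquad B_s-c_1B_z\ge B_{zz}+\mu B .
\end{equation}
Suppose that $G_0(\psi)\le e^{-\lambda_1\psi}$ and $G_0(R_1+z)\le B(0,z)$ for some $\lambda_1>0$, $R_1\ge0$ and all $\psi,z\ge0$. Then $Q_*(L)\le R_1+\int_0^Sc_1\,ds$.
\end{lem}

\begin{proof}
Let $N=\lambda_1+\max\mu/\lambda_1$ and $0<\eta<S/2$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\eta]$ and $\chi=0$ beyond $2\eta$. Take a smooth probability density $\rho$ supported in $(0,\eta)$. Define the suction $a=Uc$ by
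\[
c=c_1+N\chi+R_1\rho,\qquad\text{and put}\quad P(s)=Q(s)+R_1\int_s^\infty\rho .
\]
On $[0,\eta]$ we have $c\ge N$, so Lemma \ref{exp} gives $G\le e^{-\lambda_1\xi}$ there as long as the layer is attached. Moreover $P\ge Q$, $P(0)=R_1$ and $P'\ge c_1$. By \eqref{B} and the maximum principle, $G\le B(s,\psi-P)$ for $\psi\ge P$. For $s\ge\eta$ we have $P=Q$. Hence $\tau\ge\frac12U^2\min\{\lambda_1,-B_z(s,0)\}$ throughout, and Proposition \ref{local} excludes separation. The total flux is at most $R_1+\int c_1+2N\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{lem}\label{dual}
Let $\sigma(\lambda)=\sup_{t\ge0}(J(t)-t/\lambda)\in[0,\infty]$. Then
\begin{equation}\label{inf}
\cF_J(L)=\inf_\lambda\Big\{\sigma(\lambda(0))+\int_0^S\Big(\lambda+\frac\mu\lambda\Big)ds\Big\},\qquad
\cF(x_1,x_2)=\inf_\lambda\int_{s_1}^{s_2}\Big(\lambda+\frac\mu\lambda\Big)ds,
\end{equation}
where $\lambda$ ranges over smooth, positive, nonincreasing functions.
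\end{lem}

\begin{proof}
1. The function $m=m_t$ is Lipschitz and nondecreasing, with $m(0)=t$ and $m(S)=M(S)$, and it is affine on each component of $\{m>M\}$. For a right-continuous nonincreasing $\lambda$ bounded away from $0$, integration by parts gives
\begin{equation}\label{ibp}
\int_0^S\frac\mu\lambda\,ds=\frac t{\lambda(0)}+\int_0^S\frac{m'}\lambda\,ds+\int_0^S(m-M)\,d\Big(\frac1\lambda\Big).
\end{equation}
The last term is nonnegative, and $\lambda+m'/\lambda\ge2\sqrt{m'}$. So the first infimum is at least $\cF_J(L)$.

2. If $M(S)=0$, the reverse inequality follows by letting a constant $\lambda$ tend to $0$. Let $M(S)>0$. The initial slope
\[
\Lambda(t)=m_t'(0)=\sup_{0<s\le S}\frac{M(s)-t}s
\]
is finite, convex and lower semicontinuous on $[0,M(S)]$, hence continuous. It is nonincreasing and vanishes only at $t=M(S)$. Therefore $J(t)-\int_0^t\Lambda^{-1/2}$ attains its maximum over $[0,M(S))$ at some $t$. There $\Lambda(t)^{-1/2}$ is a supergradient of $J$, that is,
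\[
\sigma\big(\sqrt{\Lambda(t)}\big)=J(t)-t/\sqrt{\Lambda(t)} .
\]
Take $\lambda=\max\{\sqrt{m_t'},\eta\}$, with the right derivative and $0<\eta<\sqrt{\Lambda(t)}$. The last term of \eqref{ibp} vanishes, and so
\[
\sigma(\lambda(0))+\int_0^S\Big(\lambda+\frac\mu\lambda\Big)ds\le J(t)+2\int_0^S\sqrt{m_t'}\,ds+\eta S .
\]
Approximate $\lambda$ almost everywhere by smooth nonincreasing functions with values in $[\eta,\lambda(0)]$, and recall that $\sigma$ is nondecreasing. Letting $\eta\to0$ proves the first identity.

3. For $J=0$ the maximum in Step 2 is at $t=0$. The same argument on $[s_1,s_2]$, applied to $M-M(s_1)$, gives the second identity.
\end{proof}

We turn to lower bounds. The first says that fluid whose head loss is too large must be removed.

\begin{lem}\label{capture}
Let the layer be attached for $s_1\le s\le s_2$, where $s_1<s_2$. If $h(s_1,\psi)\ge2e^{-M(s_2)}$ for $Q(s_1)\le\psi\le\psi_1$, then $Q(s_2)\ge\psi_1-4\sqrt{s_2-s_1}$.
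\end{lem}

\begin{proof}
By parabolic scaling of $(s,\psi)$ we may take $s_2-s_1=1$. Suppose $Q(s_2)<\psi_1-4$. As $Q$ is nondecreasing, the rectangle $[s_1,s_2]\times[\psi_1-4,\psi_1]$ lies inside the fluid. The function
\[
k=\tfrac12e^{-M(s_2)}\big(4-(\psi-\psi_1+2)^2-2(s-s_1)\big)
\]
satisfies $k_s\le Dk_{\psi\psi}$, and $k\le h$ on the parabolic boundary of the rectangle. Hence $h(s_2,\psi_1-2)\ge e^{-M(s_2)}$, which contradicts $u>0$.
\end{proof}

\begin{lem}\label{waves}
For each integer $n\ge1$ there is a nonincreasing, piecewise smooth $F_n\in C^1(\mathbb R)$, equal to $1$ for $z\le0$ and to $0$ for $z\ge2\pi/\sqrt n$, such that
\begin{gather}
dF_n''+2nF_n'+(n^2+n)F_n\ge0\qquad\text{whenever }\ 1-\tfrac14F_n\le d\le1,\label{wave}\\
F_n(z+2\pi n^{-3/2})\le F_{n+1}(z)\qquad\text{for all }z .\label{shift}
\end{gather}
\end{lem}

\begin{proof}
1. Put $\beta=n^{-1/2}$ and $g_n(r)=\cos\beta r+\beta^{-1}\sin\beta r$. Its first positive zero $r_n$ is less than $\pi\sqrt n$. Let $f_n=e^{-r}g_n$ on $[0,r_n]$, $f_n=1$ for $r\le0$ and $f_n=0$ for $r\ge r_n$. Define
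\[
F_n(z)=f_n(nz/2)^2 .
\]
We drop the index. On $(0,r_n)$,
\[
f'=-(1+\beta^2)e^{-r}\frac{\sin\beta r}\beta,\qquad f''+2f'+(1+\beta^2)f=0,\qquad g'^2+\beta^2g^2=1+\beta^2 .
\]
This gives the stated regularity, monotonicity and support.

2. Inequality \eqref{wave} is clear where $F$ is constant. For $r=nz/2\in(0,r_n)$ we have $F'=nff'$ and
\[
F''=\frac{n^2}2\big(f'^2-2ff'-(1+\beta^2)f^2\big)\le n^2f'^2 .
\]
Therefore
\[
F''+2nF'+(n^2+n)F=\frac{n^2}2\big((f'+f)^2+\beta^2f^2\big)=\frac{n^2}2(1+\beta^2)e^{-2r}.
\]
Next, $f\le(1+r)e^{-r}$, $|f'|\le(1+\beta^2)re^{-r}$, $r(1+r)\le e^r$ and $\beta\le1$. These bounds yield
\[
(1-d)F''\le\frac{n^2}4f^2f'^2\le\frac{n^2}2(1+\beta^2)e^{-2r},
\]
and \eqref{wave} follows.

3. The functions $\cos\theta$ and $\sin\theta/\theta$ decrease on $[0,\pi]$, so $g_n\le g_{n+1}$ on $[0,r_n]$, and hence $f_n\le f_{n+1}$. Let $d_n=2\pi n^{-3/2}$. If $F_n(z+d_n)>0$, then $z<nd_n$, that is, $(n+1)z<n(z+d_n)$. Thus
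\[
f_n\big(n(z+d_n)/2\big)\le f_n\big((n+1)z/2\big)\le f_{n+1}\big((n+1)z/2\big),
\]
which is \eqref{shift}.
\end{proof}

\begin{lem}\label{transport}
Let the layer be attached for $s_1\le s\le s_2$. Let $m\ge M$ be Lipschitz, concave and nondecreasing on $[s_1,s_2]$, with $m(s_2)=M(s_2)>m(s_1)+4$. If $h(s_1,\psi)\ge e^{-m(s_1)}$ for $Q(s_1)\le\psi\le\psi_1$, then
\[
Q(s_2)\ge\psi_1+2\int_{s_1}^{s_2}\sqrt{m'}\,ds-35\sqrt{s_2-s_1}.
\]
\end{lem}

\begin{proof}
Again take $s_2-s_1=1$. Define $\bar s$ by $m(\bar s)=M(s_2)-4$. By concavity the left derivative satisfies $m'\ge4$ on $(s_1,\bar s]$. Hence
\[
n(s)=\big\lfloor\sqrt{m'(s)}\big\rfloor-1
\]
is a nonincreasing function there with finitely many positive integer values, and
\[
m'\ge n^2+n,\qquad 2n\ge2\sqrt{m'}-4 .
\]
Define a path $\gamma$ by $\gamma(s_1)=\psi_1-2\pi$ and by $\gamma'=2n$ on the intervals where $n$ is constant. When $n$ drops from $n_1$ to $n_2$, let $\gamma$ jump down by $\sum_{n_2\le j<n_1}2\pi j^{-3/2}$. Put
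\[
k(s,\psi)=\tfrac14e^{-m(s)}F_{n(s)}(\psi-\gamma(s)).
\]

We claim that $k\le h$ in the fluid for $s\le\bar s$. This holds initially by hypothesis, and on the wall because $m\ge M$. At a point where $k>h$, \eqref{D} gives $1-D\le e^Mh\le F_n/4$. By \eqref{wave}, at such a point
\[
k_s-Dk_{\psi\psi}=-\tfrac14e^{-m}\big(DF_n''+2nF_n'+m'F_n\big)\le0 .
\]
So $k\le h$ is preserved on each interval where $n$ is constant. By \eqref{shift}, $k$ does not increase at the jumps. The claim follows.

In particular $h(\bar s,\psi)\ge\frac14e^4e^{-M(s_2)}$ at all fluid points with $\psi\le\gamma(\bar s)$, and Lemma \ref{capture} gives $Q(s_2)\ge\gamma(\bar s)-4$. Finally $2\pi(1+\sum_{j\ge1}j^{-3/2})<23$, and $2\int_{\bar s}^{s_2}\sqrt{m'}\le4$ by the Cauchy--Schwarz inequality. Hence
\[
\gamma(\bar s)\ge\psi_1-23+\int_{s_1}^{\bar s}\big(2\sqrt{m'}-4\big)ds\ge\psi_1+2\int_{s_1}^{s_2}\sqrt{m'}\,ds-31.\qedhere
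\]
\end{proof}

\subsection{Proofs of Theorems \ref{Main} and \ref{Main2}}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
1. Since $J(t)\le C(1+t)$, condition \eqref{tail} shows that $1-u_0$ decays exponentially. So $y-\psi$ is bounded at $x=0$. Also $1-u_0\le G_0\le2(1-u_0)$, and $J$ is subadditive. Therefore, for some $R=R(u_0,J)$,
\begin{equation}\label{tail2}
\big|\psi-J\big(-\log G_0(\psi)\big)\big|\le R\qquad\text{for all }\psi\ge0 .
\end{equation}
The quotient $-\psi^{-1}\log G_0$ is positive and continuous, tends to $2u_0'(0)$ at $0$, and has a positive lower limit at infinity. Hence $G_0\le e^{-\lambda_1\psi}$ for some $\lambda_1>0$.

2. Let $\lambda$ be as in Lemma \ref{dual}, with $\sigma(\lambda(0))<\infty$. Then $B=e^{-\lambda(s)z}$ satisfies \eqref{B} with $c_1=\lambda+\mu/\lambda$. By \eqref{tail2},
\[
\psi\le R+\sigma(\lambda(0))-\lambda(0)^{-1}\log G_0(\psi).
\]
So Lemma \ref{slot} applies with $R_1=R+\sigma(\lambda(0))$, and \eqref{inf} gives $Q_*(L)\le\cF_J(L)+R$.

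3. Consider any layer attached on $[0,L]$. By \eqref{tail2}, for every $t\ge0$,
\begin{equation}\label{tail3}
h(0,\psi)\ge e^{-t}\qquad\text{for }0\le\psi\le J(t)-R .
\end{equation}
If $0\le t<M(S)-4$, Lemma \ref{transport} with $m=m_t$ gives
\[
Q(S)\ge J(t)+2\int_0^S\sqrt{m_t'}\,ds-35\sqrt S-R .
\]
For the remaining $t\in[0,M(S)]$ we have $2\int_0^S\sqrt{m_t'}\le4\sqrt S$ and
\[
Q(S)\ge J(t)-J(\log2)-R-4\sqrt S .
\]
The last bound is trivial for $t<\log2$. Otherwise it follows from Lemma \ref{capture} and \eqref{tail3} at $t-\log2$. This proves \eqref{main} with $C_0=R+J(\log2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main2}}]
1. We construct $a_\epsilon$ by a delayed feedback. Let $\epsilon'=\epsilon/4$, and let $N,\theta$ be given by Lemma \ref{vort} for $\epsilon'$. Set $\tau(x)=u_0'(0)$ for $x<0$. By Lemma \ref{reg} there is $\Delta>0$ such that every attached layer with $0\le a\le N$ and $u^2\ge\theta\min\{\xi,1\}$ satisfies
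\begin{equation}\label{osc}
|\tau(x)-\tau(x')|\le\epsilon'/2\qquad\text{for }|x-x'|\le2\Delta .
\end{equation}
Take a smooth probability density $\rho$ supported in $(\Delta,2\Delta)$. Take a continuous $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,2\epsilon']$ and $\chi=0$ on $[3\epsilon',\infty)$. Put
\[
a_\epsilon(x)=N\int\rho(x-x')\,\chi(\tau(x'))\,dx' .
\]
The values of $\tau$ up to $j\Delta$ determine a smooth $a_\epsilon$ up to $(j+1)\Delta$. So Proposition \ref{local} defines the layer step by step, until it reaches $L$ or separates.

Suppose that \eqref{osc} holds up to $\ell$ with $\epsilon'$ in place of $\epsilon'/2$. Then on $[0,\ell]$ we have $a_\epsilon=N$ where $\tau\le\epsilon'$, and $a_\epsilon=0$ where $\tau\ge\epsilon$. Lemma \ref{vort} gives $u^2\ge\theta\min\{\xi,1\}$, and so \eqref{osc} itself holds up to $\ell$. By continuity these properties persist as long as the layer is attached. In particular $\tau\ge\theta/2$. The layer is therefore attached on $[0,L]$ and $\epsilon$-critical.

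2. Let $Q,\tau$ belong to an $\epsilon$-critical layer, and let $\tilde Q,\tilde\tau$ belong to $\tilde a$. Suppose that $Q-\tilde Q$ reaches some value $\delta>0$, for the first time at $x_1\le\ell$. By Lemma \ref{comp} and continuity, $\tilde u(x_1,\psi-\delta)\le u(x_1,\psi)$ for $\psi\ge Q(x_1)$, and both sides vanish at $\psi=Q(x_1)$. Hence $\tau(x_1)\ge\tilde\tau(x_1)>\epsilon$. Then $a_\epsilon=0$ near $x_1$, so $Q-\tilde Q$ is nonincreasing near $x_1$. This contradicts the choice of $x_1$.

3. Every layer attached on $[0,\ell]$ has $\min\tilde\tau>0$. Step 2 therefore gives $\limsup_{\epsilon\to0}\int_0^\ell a_\epsilon\le Q_*(\ell)$, while $\int_0^\ell a_\epsilon\ge Q_*(\ell)$ by definition.
\end{proof}

\section{Separation Thresholds}

\subsection{Prescribed suction}
For the profile $u=1-e^{-a_0y}$ one has $a_0\xi=a_0y-u$, and hence
\begin{equation}\label{aspG}
G=e^{-a_0y}(1+u)\le e^{-a_0\xi}.
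\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{Main3}}]
If $M(s_2)-M(s_1)\le4$, then \eqref{nec} is trivial by \eqref{CS}. Otherwise it is Lemma \ref{transport} with $m=\widehat M$ and $\psi_1=Q(s_1)$. This proves (i).

We prove (ii) in four steps, taking $\delta\le\epsilon/8$. Letting $x_2\downarrow x_1$ in \eqref{suf}, and rewriting the first condition in \eqref{strong}, we obtain
\begin{equation}\label{slow}
\mu\le\frac{1-\epsilon}4c^2,\qquad\Big|\frac{d(1/c)}{dQ}\Big|=\frac{|c'|}{c^3}\le\delta .
\end{equation}
Fix $\bar s\ge0$ up to which the layer is attached, and write $\bar c=c(\bar s)$. For $j\ge0$ define $r_j,s_j,T_j$ by
\[
r_j=\frac{(1-\epsilon/2)^{-j}}{\bar c\sqrt\delta},\qquad Q(s_j)=Q(\bar s)-r_j,\qquad T_j=\bar s-s_j .
\]
We cover each of the resulting pieces of the wall by one admissible exponential. Each exponential is continued to smaller $s$ with constant $\lambda$ and $P'=\lambda+\mu/\lambda$.

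\smallskip
{\it Step 1.} On $[s_0,\bar s]$, \eqref{slow} gives $|\bar c/c-1|\le\sqrt\delta$. So $\lambda=\bar c/2$ satisfies $\lambda(c-\lambda)\ge(1-\delta)c^2/4\ge\mu$. Thus $E_0=e^{-\bar c\xi/2}$ is admissible on $[s_0,\bar s]$, and it equals $1$ on this piece of the wall.

For $j\ge1$ let $\eta_j=\epsilon r_j/(8T_j)$. Add $\eta_j$ to an almost minimizer in \eqref{inf}, and use \eqref{suf}. This gives a smooth nonincreasing $\lambda_j\ge\eta_j$ on $[s_j,\bar s]$ with
\[
\int_{s_j}^{\bar s}\Big(\lambda_j+\frac\mu{\lambda_j}\Big)ds\le(1-\epsilon)r_j+2\eta_jT_j=\Big(1-\frac{3\epsilon}4\Big)r_j .
\]
Define $E_j$ by $P_j'=\lambda_j+\mu/\lambda_j$ and $P_j(s_j)=Q(s_{j-1})$. Then $P_j\ge Q$ on $[s_j,s_{j-1}]$, so $E_j\ge1$ on this piece of the wall. Since $r_{j-1}=(1-\epsilon/2)r_j$, we also have $P_j(\bar s)\le Q(\bar s)-\epsilon r_j/4$. Therefore
\begin{equation}\label{Ej}
E_j(\bar s,\psi)\le\exp\Big(-\frac{\epsilon^2r_j^2}{32T_j}\Big)\qquad\text{for }\psi\ge Q(\bar s).
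\end{equation}

\smallskip
{\it Step 2.} We sum \eqref{Ej}. From $ds=dQ/c$ and \eqref{slow},
\[
T_j\le r_j(1/\bar c+\delta r_j)\le2\sqrt\delta\,r_j^2 .
\]
The second condition in \eqref{strong} gives $r_j^2/T_j\ge r_j\min c\ge e^{\epsilon j/2-1/\delta^2}$. Use the first bound for $j\le j_0:=4/(\epsilon\delta^2)$ and the second for $j>j_0$. The sum of the right sides of \eqref{Ej} is then at most
\[
\Sigma(\epsilon,\delta)=j_0\exp\Big(-\frac{\epsilon^2}{64\sqrt\delta}\Big)+\sum_{j>j_0}\exp\Big(-\frac{\epsilon^2}{32}e^{\epsilon j/4}\Big),
\]
which tends to $0$ as $\delta\to0$ for fixed $\epsilon$.

\smallskip
{\it Step 3.} Put $a_0=a(0)$, and take $n$ so large that $s_n<0$. Let $E_*$ be the admissible exponential with $\lambda=a_0/2$, $P'=\lambda+\mu/\lambda$ and $P(s_n)=Q(s_n)=a_0s_n$. By \eqref{aspG}, $G\le E_*$ at $s=s_n$. Lemma \ref{exp} gives $G\le E_*+E_0+\dots+E_n$ on $[s_n,\bar s]$. As $n\to\infty$,
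\[
P(\bar s)=\frac{a_0}2(\bar s+s_n)+\frac2{a_0}M(\bar s)\to-\infty,
\]
so $E_*(\bar s,\cdot)\to0$. Since $\bar s$ was arbitrary,
\begin{equation}\label{far}
G\le e^{-c(s)\xi/2}+\Sigma(\epsilon,\delta)\qquad\text{as long as the layer is attached.}
\end{equation}

\smallskip
{\it Step 4.} Let $\theta=\frac12-\frac14\sqrt\epsilon$, and choose $\delta_\epsilon$ so that $e^{-1/2}+\Sigma(\epsilon,\delta)\le e^{-\theta}$ for $\delta\le\delta_\epsilon$. Consider $B=e^{-\theta c(s)\xi}$ in the region $s\ge0$, $0\le\xi\le1/c(s)$. By \eqref{aspG} and \eqref{far}, $G\le B$ on the parabolic boundary. By \eqref{slow}, in the variables $(s,\psi)$,
\[
(\partial_s-D\partial_\psi^2-\mu)B\ge c^2\Big(-\delta+\theta(1-\theta)-\frac{1-\epsilon}4\Big)B=c^2\Big(\frac{3\epsilon}{16}-\delta\Big)B\ge0 .
\]
Hence $G\le B$, and $\tau\ge\frac12\theta cU^2\ge aU/8$. By Proposition \ref{local} the layer is attached on $[0,L]$.
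\end{proof}

\subsection{Diffusers}

\begin{proof}[\textbf{Proof of Theorem \ref{Main4}}]
In (i), $\lambda=\sqrt\mu$ is positive and nonincreasing, $\lambda(0)\le a_0$ and $c\ge2\sqrt\mu$. Lemma \ref{exp} and \eqref{aspG} give $G\le e^{-\lambda\xi}$, which excludes separation.

For $U=(1+x)^{-1}$ we have $s=\log(1+x)$ and $\mu=2$. If the layer in (ii) never separated, \eqref{nec} would give $ks\ge2\sqrt2\,s-35\sqrt s$ for all $s$, which is false.

For (iii) we use the variables $t=2s$ and $\zeta=\sqrt2\,\psi$, in which $G_t=DG_{\zeta\zeta}+G$ and $M=t$. Lemmas \ref{slot} and \ref{capture} are invariant under this scaling. We have to show that $\sqrt2\,Q_*=2t-\frac32\log t+O(1)$.

\smallskip
{\it Step 1. Upper bound.} Let $T=t+t_0$ with $t_0$ large, and put $b=\frac1{4T}-T^{-5/4}>0$ and $g=6b-T^{-7/4}>0$. With $Z=z+3\ge3$, set
\[
B=\frac Z3\exp\big(3-Z-b(Z^2-9)\big),\qquad c_1=2-g .
\]
Then $B(t,0)=1$ and $B_z<0$, and $B_{zz}/B=(1+2bZ-1/Z)^2-Z^{-2}-2b\ge0$. A computation gives
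\[
\frac{B_t-c_1B_z-B_{zz}-B}B=(-b'-4b^2)Z^2+9b'+6b+g\Big(\frac1Z-2bZ-1\Big).
\]
For large $t_0$ we have
\[
-b'-4b^2\ge\tfrac12T^{-9/4},\qquad 9b'\ge-\tfrac12T^{-7/4},\qquad 2gbZ\le T^{-2}Z\le\tfrac12T^{-9/4}Z^2+\tfrac12T^{-7/4}.
\]
So \eqref{B} holds. As $G_0\le Ce^{-\zeta^2/C}$, the hypotheses of Lemma \ref{slot} on $G_0$ hold if first $t_0$ and then $R_1$ are large. The upper bound follows from $\int_0^tc_1=2t-\frac32\log t+O(1)$.

\smallskip
{\it Step 2. A Gaussian lower bound.} Consider any layer attached beyond a large absolute time $t_1$. For $0<t\le t_1$ and $\zeta\ge0$, the function
\[
k=\tfrac14e^{-t_1}\operatorname{erfc}\big((\zeta+1)/\sqrt{3t}\big)
\]
is convex in $\zeta$ and solves $k_t=\frac34k_{\zeta\zeta}$. It lies below $h$ on the wall and at $t=0$. Where $k>h$, \eqref{D} gives $D\ge\frac34$. Hence $k\le h$, and
\begin{equation}\label{gauss}
G(t_1,\zeta)\ge\delta e^{-\zeta^2/(2t_1)}
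\end{equation}
in the fluid, for every sufficiently small $\delta>0$ depending only on $t_1$.

\smallskip
{\it Step 3. Lower bound.} For $t\ge t_1$ let $b=1/(4t-2t_1)$, so that $b'=-4b^2$. Choose an absolute constant $C_1$ with $18bq\le\frac18q^5+C_1b^{5/4}$ for all $b,q>0$. Let $g=6b+C_1b^{5/4}$, and take $t_1$ so large that $g\le7b$. Put
\[
X(t)=\int_{t_1}^t(2-g),\qquad z=\zeta-X(t),\qquad p(z)=1+z+(\sqrt{1+z}-1)^2 .
\]
Let $F=p(z)e^{-z-bz^2}$ for $z\ge0$ and $F=1$ for $z\le0$. This function is $C^1$, and $F\le e^{-bz^2}$ for $z\ge0$. With $q=(1+z)^{-1/2}$ one has
\[
p''/p\ge\tfrac14q^5,\qquad p'/p\le2q,\qquad zp'/p\le1+q .
\]
Therefore, for $z>0$ and with $\partial_t$ taken at fixed $\zeta$,
\[
\frac{F_t-F_{\zeta\zeta}-F}F=-\frac{p''}p+2b+4b\frac{zp'}p+g\Big(\frac{p'}p-2bz-1\Big)\le-\frac{q^5}4+6b-g+18bq\le-\frac{q^5}8 .
\]
Where $\delta F>G$ we have $(1-D)|F_{\zeta\zeta}|\le C\delta(1+z)e^{-z}F\le\frac18q^5F$, if $\delta$ is small. So $\delta F$ is a subsolution at these points. It clearly is one for $z\le0$ too. By \eqref{gauss} and the maximum principle, $G\ge\delta F$.

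Thus $h(t,\zeta)\ge\delta e^{-t}$ at all fluid points with $\zeta\le X(t)$. Let $t_2=\log(2/\delta)$. By Lemma \ref{capture}, if the layer is attached up to time $t+t_2$, then at that time
\[
\sqrt2\,Q\ge X(t)-4\sqrt{t_2}=2t-\tfrac32\log t+O(1).
\]
The constants do not depend on the suction, so (iii) follows.
\end{proof}

\subsection{Rear stagnation points}

\begin{proof}[\textbf{Proof of Theorem \ref{Main5}}]
1. Fix $x_1<L$ and $s'\in(s_1,S)$, and let $x_2\uparrow L$, so that $M(s_2)\to\infty$. For $x_2$ close to $L$,
\[
\widehat M'\le\sup_{s_1<s\le s_2}\frac{M(s)-M(s_1)}{s-s_1}\le\Lambda:=\frac{M(s_2)}{s'-s_1},
\]
because $\mu$ is bounded on $[s_1,s']$. Hence $\cF(x_1,x_2)\ge2(M(s_2)-M(s_1))/\sqrt\Lambda$. Since $s'$ is arbitrary,
\begin{equation}\label{rear}
\cF(x_1,x_2)^2\ge(8-o(1))\Big(\int_{x_1}^LU\Big)\log\frac1{U(x_2)}\qquad\text{as }x_2\uparrow L .
\end{equation}
With $x_1=0$ and \eqref{nec}, this proves (i).

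2. Let $K=\max|U'|$. Then $U\le K(L-x)$, so $\kappa\ge1/(4K)$. Letting $x\uparrow L$ in \eqref{kappa} gives $\kappa\le1/(4|U'(L)|)$. The two bounds agree for concave $U$. For $\kappa'>0$ put $L'=L-e^{-\kappa'a^2}$. Then $\log(1/U(L'))=\kappa'a^2+O(1)$.

Suppose that the layer is attached on $[0,L']$ along a sequence $a\to\infty$. For each fixed $x_1<L$, \eqref{nec} and \eqref{rear} give $(L-x_1)^2\ge8\kappa'\int_{x_1}^LU$ in the limit. Hence $\kappa'\le\kappa$.

3. Conversely let $\kappa'<\kappa$, and choose $\epsilon$ with $\kappa'<(1-\epsilon)^4\kappa$. For large $a$, \eqref{strong} holds on $[0,L']$ with $\delta=K/a^2$. We check \eqref{suf} for $x_1<x_2\le L'$.

If $L-x_2\le\epsilon(L-x_1)$, then \eqref{CS} and the definition of $\kappa$ give
\[
\cF(x_1,x_2)^2\le\frac{(L-x_1)^2}\kappa(\kappa'a^2+C)\le\frac{\kappa'a^2+C}{(1-\epsilon)^2\kappa}(x_2-x_1)^2 .
\]
Otherwise $U(x_1)\le C_\epsilon U(x_2)$, because $U$ is comparable to $\min\{L-x,1\}$. In that case
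\[
\cF(x_1,x_2)^2\le8U(x_1)(x_2-x_1)\frac{K(x_2-x_1)}{U(x_2)}\le8KC_\epsilon(x_2-x_1)^2 .
\]
Both bounds are below $(1-\epsilon)^2a^2(x_2-x_1)^2$ for large $a$. By Theorem \ref{Main3}, $x_s(a)>L'$. Together with Step 2 this proves \eqref{kappa}.
\end{proof}

\section{Appendix A}

In the variables $(x,\xi)$ the function $w=u^2$ satisfies
\begin{equation}\label{eqw}
w_x-aw_\xi-\sqrt w\,w_{\xi\xi}=2UU',\qquad w_\xi=2u_y,\qquad\sqrt w\,w_{\xi\xi}=2u_{yy}.
\end{equation}
A \emph{von Mises solution} on $[x_0,\ell]$ is a continuous function on $[x_0,\ell]\times[0,\infty)$ that solves the first equation classically for $x>x_0$, $\xi>0$, tends to $U^2$ uniformly as $\xi\to\infty$, and obeys
\begin{equation}\label{bounds}
\theta\min\{\xi,1\}\le w\le\min\{A\xi,U^2\}
\end{equation}
for some $\theta,A>0$. Every attached layer gives a von Mises solution.

We use the following standard facts about uniformly parabolic equations; see \cite[Chapters IV and VII]{Lieberman}. For bounded measurable coefficients and bounded right sides, the Krylov--Safonov H\"older estimate and Harnack inequality hold. For continuous or H\"older coefficients, the local $W^{2,1}_p$ or Schauder estimates hold. In particular a von Mises solution is smooth for $x>x_0$, $\xi>0$. If its initial value is $C^{2,\alpha}$, then $w_x$ and $w_{\xi\xi}$ are continuous up to $x=x_0$ for $\xi>0$. For the datum \eqref{u0} they are bounded on each set $\{\xi\ge\xi_0\}$ with $\xi_0>0$.

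The first lemma follows Oleinik's barrier method.

\begin{lem}\label{exist}
Let $w_0\in C^{2,\alpha}_{\rm loc}(0,\infty)$ satisfy \eqref{bounds} at $x=x_0$, with $A\ge3\max a$, and let $w_0(\infty)=U(x_0)^2$. There is a von Mises solution with this initial value on $[x_0,\min\{x_0+\Delta,L\}]$, where $\Delta>0$ depends only on $\theta$ and $U$. Every von Mises solution with this initial value satisfies $w\le2A\xi$.
\end{lem}

\begin{proof}
On $0\le\xi\le1/A$ let $\overline w=2A\xi-(A\xi)^{3/2}$. Then $\overline w\ge A\xi$ and $\overline w(1/A)=1$. Where $w\ge\overline w$,
\[
-a\overline w'-\sqrt w\,\overline w''\ge-2aA+\tfrac34A^2>0\ge2UU' .
\]
So $\overline w$ is an upper barrier, which proves the last assertion.

Let $\varphi$ be nondecreasing and smooth on $(0,\infty)$, with $\varphi=\xi+\xi^{4/3}$ on $[0,1]$ and $\varphi=3$ for $\xi\ge2$. Put $\underline w=\frac\theta4e^{-K(x-x_0)}\varphi$ for $0\le x-x_0\le\Delta:=1/K$. For $\xi\le1$ we have $\sqrt{\underline w}\,\underline w_{\xi\xi}\gtrsim\theta^{3/2}\xi^{-1/6}$. Since also $a\underline w_\xi\ge0$, the function $\underline w$ is a strict subsolution for $\xi\le\xi_1(\theta,U)$. It is one for $\xi\ge\xi_1$ if $K=K(\theta,U)$ is large. We also require $K\ge2\max|U'/U|$.

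Now solve \eqref{eqw} for $1/n<\xi<n$, with the values $w_0(\xi)U(x)^2/U(x_0)^2$ on the parabolic boundary. A first-contact argument gives $w>\underline w$, and the maximum principle gives $w\le U^2$ and $w\le2A\xi$. The problem is thus uniformly parabolic a priori, and it is solvable by the H\"older estimate and Schauder's fixed point theorem. For each $\eta>0$ the maximum principle also gives $U^2-w\le\eta+C_\eta e^{x-\xi}$, uniformly in $n$. By the local estimates a subsequence converges, as $n\to\infty$, to a von Mises solution.
\end{proof}

\begin{lem}\label{reg}
A von Mises solution on $[0,\ell]$ with the initial value given by $u_0$ defines an attached layer. Its wall shear is H\"older continuous on $[0,\ell]$, with exponent and norm controlled by $u_0$, $U$, an upper bound for $a$, and the constant $\theta$ in \eqref{bounds}.
\end{lem}

\begin{proof}
{\it Step 1.} Extend $w$ by its initial value, and $a$ by $0$, to $x<0$. Since $u_0''$ is bounded, $w_x-aw_\xi-\sqrt w\,w_{\xi\xi}$ remains bounded. For $\bar x\le\ell$ and $r\le\frac12$ let
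\[
W(t,z)=r^{-1}w(\bar x+r^{3/2}t,rz),\qquad -1<t\le0,\quad0<z<2 .
\]
By Lemma \ref{exist}, $\theta z\le W\le Cz$. Moreover $W_t-r^{1/2}aW_z-\sqrt W\,W_{zz}=O(r^{1/2})$. The interior H\"older and $W^{2,1}_p$ estimates near $(0,1)$ give $|w_\xi|\le C$. Consequently
\begin{equation}\label{W}
|W_t-\sqrt W\,W_{zz}|\le Cr^{1/2}.
\end{equation}

\smallskip
{\it Step 2.} We adapt Krylov's boundary argument \cite{Krylov}. Let $\alpha_r$ and $\beta_r$ be the infimum and supremum of $W/z$ on $(-1,0]\times(0,1)$, and let $o_r=\beta_r-\alpha_r$. One of the nonnegative functions $W-\alpha_rz$ and $\beta_rz-W$, call it $V$, is at least $o_r/4$ at $(-\frac34,\frac12)$. Put
\[
b=z+z^{4/3}-8z_0\max\{-t-\tfrac14,0\}.
\]
For a small $z_0=z_0(\theta)\le\frac14$ and $0<z\le z_0$,
\[
b_t-\sqrt W\,b_{zz}\le8z_0-\tfrac49\sqrt\theta\,z^{-1/6}\le-1 .
\]
In this range $b\le1$, and $b\le0$ for $z=0$ and for $t=-\frac12$.

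By \eqref{W} and Harnack's inequality, $V\ge2c_0o_r-Cr^{1/2}$ on $[-\frac12,0]\times\{z_0\}$ for some $c_0\in(0,1)$. If $c_0o_r\ge Cr^{1/2}$, the maximum principle gives $V\ge c_0o_rb$ on $[-\frac12,0]\times[0,z_0]$, and so $V\ge c_0o_rz$ for $t\ge-\frac14$. In either case
\[
o_{z_0r}\le(1-c_0)o_r+Cr^{1/2}.
\]
Hence $o_r\le Cr^\gamma$ for some $\gamma\in(0,\frac12)$. It follows that $2\tau(x):=\lim_{\xi\to0}w/\xi\ge\theta$ exists and is H\"older continuous as stated.

Apply the interior estimates to $W-2\tau(\bar x)z=O(r^\gamma)$. They give $|w_\xi-2\tau|\le C\xi^\gamma$. For $x$ bounded away from $0$ the Schauder estimate gives in addition
\begin{equation}\label{second}
|w_{\xi\xi}|\le C\xi^{\gamma-1},\qquad|w_x|\le C\xi^{\gamma-1/2}\qquad(\xi\le1),
\end{equation}
where from now on the constants may also depend on the derivatives of $a$.

\smallskip
{\it Step 3.} We show that $|w_x|\le C\xi$ locally in $x>0$. Fix $x_1\in(0,\ell)$ and $0<\eta<x_1/2$. For $x\ge x_1$ let $\tilde w=w(x-\eta,\xi)$ and $d=(w-\tilde w)/\eta$. Define
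\[
\mathcal N=\partial_x-a\partial_\xi-\sqrt w\,\partial_\xi^2-\frac{\tilde w_{\xi\xi}}{\sqrt w+\sqrt{\tilde w}} .
\]
Uniformly in $\eta$ we have $|\mathcal Nd|\le C$ and $|d|\le C\xi^{-1/2}$, and the last coefficient is $O(\xi^{\gamma-3/2})$ by \eqref{second}. Therefore, for small $\xi$,
\[
\mathcal N(\xi-\xi^{1+\gamma/2})\gtrsim\xi^{(\gamma-1)/2},\qquad\mathcal N\xi^{1/2}>0 .
\]
Consider $Z=K(x-x_1)^{-2}(\xi-\xi^{1+\gamma/2})$ in the region $0<\xi^{(3-\gamma)/2}\le c_2(x-x_1)$. If $c_2$ is small and then $K$ is large, we have $\mathcal NZ>|\mathcal Nd|$ in this region. On its curved boundary $Z\gtrsim K\xi^{\gamma-2}$, so we may also assume $Z\ge|d|$ there.

For $\epsilon>0$ the quotient $|d|/(Z+\epsilon\xi^{1/2})$ tends to $0$ uniformly as $\xi\to0$, because $|d|\le C\xi/\eta$. Suppose its supremum is $\varrho>1$. Then one of the nonnegative functions $\varrho(Z+\epsilon\xi^{1/2})\pm d$ vanishes at a point off the parabolic boundary. This is impossible, since both are strict supersolutions. Letting $\epsilon\to0$ and then $\eta\to0$, we get $|w_x|\le Z$.

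\smallskip
{\it Step 4.} Put $y(x,\xi)=\int_0^\xi w^{-1/2}$. This function is continuous. By Step 3, for $x>0$ it has a continuous derivative $y_x=O(\xi^{1/2})$. Define $u=\sqrt w$ and $v=-a+uy_x$. In the variables $(x,y)$,
\[
u_y=\tfrac12w_\xi,\qquad u_{yy}=\tfrac12(w_x-aw_\xi)-UU',\qquad u_x=-v_y=\frac{w_x}{2u}-\tfrac12w_\xi y_x .
\]
These formulas give \eqref{prandtl} and the required continuity up to the wall.
\end{proof}

\begin{lem}\label{comp}
Let $u,\tilde u$ be attached on $[0,\ell]$, with the same $U$ and $u_0$ and with fluxes $Q,\tilde Q$. If $\delta>0$ and $Q<\tilde Q+\delta$ on $[0,\ell]$, then
\[
\tilde u(x,\psi-\delta)\le u(x,\psi)\qquad\text{for }\psi\ge\tilde Q(x)+\delta .
\]
In particular, the attached layer for a given $a$ is unique and satisfies $u_y\ge0$.
\end{lem}

\begin{proof}
Write $\tilde w=\tilde u^2(x,\psi-\delta)$. In the variables $(x,\psi)$ the difference $d=\tilde w-w$ solves
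\[
d_x-\sqrt{\tilde w}\,d_{\psi\psi}=\frac{w_{\psi\psi}}{\sqrt w+\sqrt{\tilde w}}\,d .
\]
The coefficient on the right is bounded, because the region stays away from the wall $\psi=Q$. We have $d\le0$ at $x=0$ since $u_0$ is increasing. Also $d\le0$ for $\psi=\tilde Q+\delta$, and $d\to0$ at infinity. Hence $d\le0$. Taking $\tilde u=u$ gives monotonicity. Taking $\tilde Q=Q$ and $\delta\to0$ gives uniqueness.
\end{proof}

\begin{lem}\label{vort}
For every $\epsilon>0$ there are $N,\theta>0$, depending only on $\epsilon$, $U$ and $u_0$, with the following property. If a layer is attached on $[0,\ell]\subset[0,L]$ and $a\ge N$ wherever $\tau<\epsilon$, then $w\ge\theta\min\{\xi,1\}$.
\end{lem}

\begin{proof}
In the variables $(x,\psi)$ let $\mathcal L=u\partial_x-(u\partial_\psi)^2$, and let $\omega=u_y\ge0$. Then
\[
\mathcal Lu=UU',\qquad\mathcal L\omega=0,\qquad\mathcal Lh=2\omega^2 .
\]
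Let $\eta=U(L)^2/2$, and choose $K>0$ with $K^2\eta/2\ge2+4K$. On the compact set $\{h\ge\eta\}$, which contains the wall, put $\varphi=(h-\eta)e^{Ku}$. Then
\[
\mathcal L\varphi=e^{Ku}\big[(2+4Ku)\omega^2+(h-\eta)(KUU'-K^2\omega^2)\big]\le e^{Ku}\omega^2\big[2+4K-K^2(h-\eta)\big].
\]
Where $u^2\le\eta/2$ we have $h-\eta\ge\eta/2$, and so $\mathcal L\varphi\le0$. Where $u^2\ge\eta/2$ and $\omega<\varphi$, we have $\mathcal L\varphi<K_1u\varphi$ for a constant $K_1=K_1(\eta)>0$.

Choose $0<\beta_0<\min\{\epsilon,1\}$ with $\omega>\beta_0\varphi$ at $x=0$, and set
\[
\beta(x)=\beta_0e^{-K_1x},\qquad N=1+\frac{\max|UU'|}{\beta(L)\eta}.
\]
Then $\mathcal L(\omega-\beta\varphi)>0$ at interior points where $\omega<\beta\varphi$. Also $\omega\ge\beta\varphi$ on $\{h=\eta\}$. So $\omega\ge\beta\varphi$ holds everywhere as long as it holds on the wall.

Suppose that equality occurs on the wall for the first time at $x_1>0$. There $\tau=\beta(U^2-\eta)\in[\beta(L)\eta,\epsilon)$, and so $a\ge N$. At this point \eqref{prandtl} gives
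\[
\omega_y=-UU'-a\tau\le0,\qquad\varphi_y=K(U^2-\eta)\tau>0 .
\]
This contradicts $\omega\ge\beta\varphi$ at $x=x_1$. Thus $\omega\ge\beta\varphi$ throughout. In particular $w_\xi\ge\beta(L)\eta$ wherever $w\le\eta/2$, and the lemma holds with $\theta=\beta(L)\eta/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{local}}]
Lemmas \ref{exist}--\ref{comp} give a unique attached layer on a short interval. Let $x_s$ be the supremum of those $\ell\le L$ for which it is attached on $[0,\ell]$. If $\inf_{[0,x_s)}\tau=0$, the second alternative holds. Otherwise Lemma \ref{vort} gives $w\ge\theta\min\{\xi,1\}$ on $[0,x_s)$. We may then apply Lemma \ref{exist} from a point close to $x_s$ and extend $w$ as a von Mises solution to $[0,\min\{x_s+\Delta/2,L\}]$. By Lemma \ref{reg} the extension is attached. Hence $x_s=L$ and the first alternative holds.
\end{proof}

\end{document}
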